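\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Divergence of double Fourier series]{A short proof of the divergence of triangular and eccentric spherical sums of double Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Karagulyan's theorem that the triangular sums of the double Fourier series of a real continuous function can diverge almost everywhere. The same argument proves his theorem on eccentric spherical sums.
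\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Carleson \cite{Car} and Hunt \cite{Hunt}, a function in $L^p(\ZT)$, $p>1$, is the sum of its Fourier series almost everywhere. In two variables the answer depends on the shape of the partial sums. For $f\in L^1(\ZT^2)$, where $\ZT=\ZR/2\pi\ZZ$, and a bounded set $G\subset\ZR^2$, write
\[
S_Gf(x,y)=\sum_{(n,m)\in G\cap\ZZ^2}\hat f(n,m)e^{i(nx+my)}.
\]
C.~Fefferman \cite{Ch1} proved almost everywhere convergence for $f\in L^p(\ZT^2)$, $p>1$, when $G$ runs through the dilates of one polygon around the origin. Related results are due to Sj\"olin \cite{Sjo} and Tevzadze \cite{Tev}. For rectangles whose sides grow independently, Fefferman \cite{Ch2} found a continuous function with everywhere divergent sums. See \cite{Gog} for recent work on rectangles close to squares.

This note concerns the rhombi
\begin{equation}\label{rhombus}
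\Delta=\Delta(a,b)=\{(u,v)\in\ZR^2:\ a|u|+b|v|\le1\},\qquad a,b>0.
\end{equation}
The sums $S_\Delta f$ are called triangular, since in the sine and cosine form of the series their indices fill a triangle. Put $\rho(\Delta)=\max\{a/b,b/a\}$, and call a sequence of sets \emph{complete} if its union is $\ZR^2$. The convergence theorem of \cite{Ch1} includes the following case.

\begin{OldTheorem}[C.~Fefferman]
Let $f\in L^p(\ZT^2)$, $p>1$. Then $S_{\Delta_k}f\to f$ almost everywhere along every complete increasing sequence of rhombi \eqref{rhombus} with $\rho(\Delta_k)=1$.
\end{OldTheorem}

Karagulyan \cite{Kar} showed that this fails, even for continuous functions, if the rhombi are only asymptotically square.

\begin{theorem}[Karagulyan]\label{T1}
There are a real function $f\in C(\ZT^2)$ and a complete sequence $\Delta_1\subset\Delta_2\subset\cdots$ of rhombi \eqref{rhombus} with $\rho(\Delta_k)\to1$, for which
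\[
\limsup_{k\to\infty}|S_{\Delta_k}f|=\infty\quad\text{almost everywhere.}
\]
\end{theorem}

Karagulyan and Muradyan had given an example in $L^p$, $p<\infty$, in \cite{KM1}, and a Walsh analogue in \cite{KM2}. The second result of \cite{Kar} is about discs. For an open disc $U$ with center $w$ and radius $r$, put $\tau(U)=|w|/r$.

\begin{theorem}[Karagulyan]\label{T2}
There are a function $f\in C(\ZT^2)$ and a complete sequence of open discs $U_k$ with $\tau(U_k)\to0$, for which
\[
\limsup_{k\to\infty}|S_{U_k}f|=\infty\quad\text{almost everywhere.}
\]
\end{theorem}

We give a new proof of both theorems, which yields a real function in Theorem \ref{T2} as well.

The main task is to find a bounded polynomial whose sums over sectors are large. In \cite{Kar} it is built from a tree system of functions and a special rearrangement of that system. This method comes from \cite{Kar1} and has its origin in an argument of Nikishin and Ul'yanov \cite{NiUl} for the Haar system. It is also the basis of \cite{LMP}. To keep the polynomial bounded, \cite{Kar} uses a stopping rule, whose analysis needs a martingale maximal inequality and a count of grid squares. An independence argument then leads from positive to full measure.

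We replace all these steps by one perturbation lemma, which applies to any polynomial bounded by $1$ with spectrum in a sector. It raises the maximal sectorial sum by about $\eps$ on average, while the squared $L^2$ norm grows by at most $\eps^2$. Its proof uses only Fej\'er means and an average over four phases.

Three ideas are taken from \cite{Kar1,Kar}: a smoothed indicator can be moved into a thin sector by modulation; a maximal sum can include or omit a term according to its sign; and a shift of the spectrum turns sectorial sums into sums over rhombi or discs. Corrections that fit into the room left between $|F|$ and $1$ are familiar from the construction of inner functions in the ball \cite{Ale,Low}. The use of an exponential moment to measure progress is a standard probabilistic device.

\section{Auxiliary lemmas}

The measure on $\ZT^2$ is normalized to have total mass $1$. Polynomials are trigonometric, with complex coefficients, and $\spec F=\{(n,m):\hat F(n,m)\ne0\}$.

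For a nonempty bounded open interval $I$, let $\cP(I)$ be the set of polynomials $F$ such that
\[
\|F\|_\infty\le1,\qquad \spec F\subset\{(n,m):\ m>0,\ n/m\in I\}.
\]
The numbers $n/m$, $(n,m)\in\spec F$, are the \emph{slopes} of $F$. Removing them from $I$ leaves finitely many open intervals, the \emph{gaps} of $F$. Define
\[
P_tF=\sum_{n<tm}\hat F(n,m)e^{i(nx+my)},\qquad
MF=\max_{t\in I}\Re P_tF,\qquad
\Phi(F)=\int_{\ZT^2}e^{-MF}.
\]
As a function of $t$, the sum $P_tF$ is left-continuous, constant on each gap, and zero on the first gap. Hence $MF\ge0$, and in the maximum it is enough to take one $t$ from each gap.

\begin{lemma}\label{L1}
For every $F\in\cP(I)$ and $0<\eps\le1/2$ there is $\tilde F\in\cP(I)$ such that
\begin{align}
\|\tilde F\|_2^2&\le\|F\|_2^2+\eps^2,\label{cost}\\
\Phi(\tilde F)&\le\Phi(F)-\frac\eps4\bigl(\Phi(F)-\|F\|_2^2\bigr)+2\eps^2.\label{gain}
\end{align}
\end{lemma}

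\begin{proof}
Let $J_1,\dots,J_r$ be the gaps of $F$ from left to right, and let $t_j\in J_j$. Split $\ZT^2$ into disjoint measurable sets $E_1,\dots,E_r$ such that $MF=\Re P_{t_j}F$ on $E_j$. Let $\varphi_j$ be the Fej\'er means, all of the same order, of the indicators of the $E_j$. Fej\'er means converge in $L^1$, so for a large enough order
\begin{equation}\label{fejer}
\varphi_j\ge0,\qquad\sum_j\varphi_j=1,\qquad\sum_j\int_{E_j}(1-\varphi_j)\le\eps.
\end{equation}

We insert one new term into each gap. Take integers $p_j$ and $q_j>0$ with $p_j/q_j\in J_j$, and put
\[
H_j=(1-|F|^2)\,\varphi_j\,e^{iN(p_jx+q_jy)}.
\]
The polynomial $(1-|F|^2)\varphi_j$ has finitely many frequencies $(n,m)$, and for each of them $(n+Np_j)/(m+Nq_j)\to p_j/q_j$ as $N\to\infty$. So we can fix an integer $N$ with $H_j\in\cP(J_j)$ for all $j$. Consider the four polynomials
\[
F_\lambda=F+\eps\lambda\sum_jH_j,\qquad\lambda\in\{1,i,-1,-i\}.
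\]
Since $\sum_j|H_j|=1-|F|^2$, we have $|F_\lambda|\le|F|+\frac12(1-|F|^2)\le1$. Thus $F_\lambda\in\cP(I)$. The spectra of $F$ and $\sum_jH_j$ are disjoint, so each $F_\lambda$ satisfies \eqref{cost}.

For $t\in J_j$ close to the left end of $J_j$ we have
\[
P_tF_\lambda=P_{t_j}F+\eps\lambda\sum_{k<j}H_k,
\]
and for $t$ close to the right end the term $\eps\lambda H_j$ is added. Choosing the better of these two sums at each point of $E_j$, we get
\[
MF_\lambda\ge MF+\eps h_\lambda\quad\text{on }E_j,\qquad
h_\lambda=\sum_{k<j}\Re(\lambda H_k)+\max\{\Re(\lambda H_j),0\}.
\]
Here $|h_\lambda|\le1$. When we sum over $\lambda$, the terms with $k<j$ cancel, and
\[
\sum_\lambda h_\lambda=|\Re H_j|+|\Im H_j|\ge|H_j|\ge\varphi_j-|F|^2.
\]
Now use $e^{-s}\le1-s+s^2$ for $|s|\le1$, and then $e^{-MF}\le1$. On $E_j$ this gives
\begin{align*}
\frac14\sum_\lambda e^{-MF_\lambda}
&\le e^{-MF}\Bigl(1-\frac\eps4\bigl(\varphi_j-|F|^2\bigr)+\eps^2\Bigr)\\
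&\le\Bigl(1-\frac\eps4\Bigr)e^{-MF}+\frac\eps4|F|^2+\frac\eps4(1-\varphi_j)+\eps^2.
\end{align*}
Integrate over $E_j$, sum over $j$ and apply \eqref{fejer}. The mean of the four numbers $\Phi(F_\lambda)$ is then at most the right side of \eqref{gain}, so one of the $F_\lambda$ serves as $\tilde F$.
\end{proof}

\begin{lemma}\label{L2}
For every nonempty bounded open interval $I$ we have $\inf_{F\in\cP(I)}\Phi(F)=0$.
\end{lemma}

\begin{proof}
Let $\delta\ge0$ be the infimum and let $K\ge2$ be an integer. Starting from $F=0$, apply Lemma \ref{L1} $K^3$ times with $\eps=K^{-2}$. By \eqref{cost}, all the polynomials obtained satisfy $\|F\|_2^2\le1/K$. By \eqref{gain}, each step therefore lowers $\Phi$ by at least $\frac\eps4(\delta-1/K)-2\eps^2$. Since $0\le\Phi\le1$, adding over all the steps gives
\[
\frac K4\Bigl(\delta-\frac1K\Bigr)-\frac2K\le1.
\]
As $K$ is arbitrary, $\delta=0$.
\end{proof}

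\section{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $I_k=(-1-1/k,-1)$, $k=1,2,\dots$. For a positive integer $l$ and $t\in I_k$ put
\[
G(l,t)=\{(u,v):\ |u|-t|v|\le l\}.
\]
This is a rhombus \eqref{rhombus} with $\rho=|t|<1+1/k$, and it grows with $t$. It has two further properties.
\begin{itemize}
\item[(a)] $G(l,t)$ contains the disc of radius $l/3$ centered at the origin.
\item[(b)] Fix $t$ and $(n,m)$ with $m>0$ and $n\ne tm$. Then, for all large $l$, the point $(l+n,m)$ lies in $G(l,t)$ if and only if $n<tm$.
\end{itemize}
Indeed, (a) holds because $|t|<2$, and for $l\ge|n|$ the inclusion in (b) reads $n-tm\le0$.

By Lemma \ref{L2} there are $F_k\in\cP(I_k)$ with $\Phi(F_k)\le2^{-k}e^{-4^k}$. The set $\{MF_k\le4^k\}$ then has measure at most $2^{-k}$. Hence, at almost every point,
\begin{equation}\label{large}
MF_k>4^k\quad\text{for all large }k.
\end{equation}
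Let $T_k$ consist of one point from each gap of $F_k$. We choose positive integers $l_1<l_2<\cdots$ in turn, put $Q_k=e^{il_kx}F_k$, and call the sets $G(l_k,t)$, $t\in T_k$, the regions of stage $k$. Take $l_k$ so large that
\begin{itemize}
\item[(i)] each region of stage $k$ contains all regions of earlier stages, and contains $\spec Q_j$ for all $j<k$;
\item[(ii)] $S_{G(l_k,t)}Q_k=e^{il_kx}P_tF_k$ for all $t\in T_k$;
\item[(iii)] $\spec Q_k$ meets no region of an earlier stage.
\end{itemize}
This is possible because the earlier regions form a bounded set and $\spec Q_k=(l_k,0)+\spec F_k$ is finite: (i) follows from (a), (ii) follows from (b), and (iii) holds as soon as the shift is large.

List all the regions as $G_1,G_2,\dots$, stage by stage, and by increasing $t$ within a stage. The sequence is complete by (a). It is increasing by (i) and the monotonicity in $t$, and $\rho(G_\nu)\to1$.

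The series $g=\sum_{k\ge1}2^{-k}Q_k$ converges uniformly, so $g$ is continuous. By (i)--(iii),
\[
S_{G(l_k,t)}g=\sum_{j<k}2^{-j}Q_j+2^{-k}e^{il_kx}P_tF_k,\qquad t\in T_k.
\]
Thus $\max_{t\in T_k}|S_{G(l_k,t)}g|\ge2^{-k}MF_k-1$. By \eqref{large}, the sequence $S_{G_\nu}g$ is unbounded almost everywhere.

It remains to pass to a real function. For $c\in\ZR$ let $f_c=\Re g+c\Im g$, and let $B_c$ be the measurable set on which the sequence $S_{G_\nu}f_c$ is bounded. If $c\ne c'$, then $g$ is a linear combination of $f_c$ and $f_{c'}$, so $B_c\cap B_{c'}$ is a null set. Consequently at most countably many $B_c$ have positive measure. For any other $c$, the function $f=f_c$ and the rhombi $\Delta_\nu=G_\nu$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now let $I_k=(0,1/k)$ and, for $t\in I_k$,
\[
G(l,t)=\{(u,v):\ u^2+v^2-2ltv<l^2\}.
\]
This is the open disc with center $(0,lt)$ and radius $l\sqrt{1+t^2}$, so $\tau(G(l,t))<1/k$. Property (a) holds because $l^2/9+2l^2/3<l^2$. Property (b) holds because the inclusion $(l+n,m)\in G(l,t)$ reads
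\[
2l(n-tm)+n^2+m^2<0.
\]
Apart from the assertions that the sequence $G_\nu$ increases and that $\rho(G_\nu)\to1$, the preceding proof used only (a), (b) and the boundedness of the regions. It therefore gives a complete sequence of discs $U_\nu=G_\nu$ with $\tau(U_\nu)\to0$, and a real continuous function $f$ for which $S_{U_\nu}f$ is unbounded almost everywhere.
\end{proof}

\end{document}
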